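\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,a4}
\usepackage[breaklinks=true]{hyperref}
\usepackage{enumerate}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\I}{\mathrm{i}}
\allowdisplaybreaks[4]

\begin{document}

\title[An asymptotically free quartic Kontsevich model]{An asymptotically
free planar limit of the $O(n)$ quartic Kontsevich model in four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the quartic analogue of the Kontsevich model with $n$ matrices and
interaction $\Tr(\sum_i\Phi_i^2)^2$. Its measure turns out to be the law of a
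Gau\ss{}ian field conditioned on a noisy observation of its square. For a
family of external spectra this yields the large-$N$ limit of all correlation
functions at any positive coupling. For $n\geq2$ and the spectrum of
four-dimensional Moyal space we remove the cutoff from all planar correlation
functions at small renormalised coupling. The limit is interacting and
asymptotically free: at energy $E$ its two-point function decays like
$E^{-1}(\log E)^{-(n+1)/(n-1)}$ and its effective coupling like
$2/((n-1)\log E)$.
\end{abstract}

\maketitle

\section{Introduction}

Kontsevich's proof of the Witten conjecture \cite{Kon} uses a matrix integral
whose Gau\ss{}ian part has the covariance
\[
\langle\Phi_{ab}\Phi_{cd}\rangle=\frac{\delta_{ad}\delta_{bc}}{N(E_a+E_b)}\;.
\]
With a quartic interaction, and with the spectrum of a harmonic oscillator for
the $E_a$, one obtains the self-dual Grosse--Wulkenhaar model on Moyal space.
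In four dimensions this model is renormalisable to all orders \cite{GW05} and
its $\beta$-function vanishes \cite{DGMR}. It has therefore long been a
candidate for an interacting four-dimensional field theory that can be
constructed. A closed equation for its planar two-point function \cite{GW14}
was solved in \cite{PW,GHW1}, on four-dimensional Moyal space in \cite{GHW2},
and by inversion of Cauchy matrices in \cite{SW}. For higher genus and
integrability we refer to \cite{BHW,BW,HLW}.

These solutions concern one field. For $n$ fields with interaction $\Tr Y^2$,
where $Y=\sum_i\Phi_i^2$, Ben Geloun and Rivasseau \cite{BR} found that the
one-loop $\beta$-function is proportional to $1-n$. For $n\geq2$ the model
should thus be asymptotically free, although it is a scalar theory with a
stable interaction, and they proposed it for a constructive analysis. The
method of \cite{GHW1,SW} does not carry over. It starts from an equation which
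is singular in only one of the two matrix indices, and this equation depends
on $Y\Phi=\Phi Y$. We know of no earlier solution of the planar model for
$n\geq 2$.

In this paper we construct the planar theory from the matrix measure and prove
its asymptotic freedom for every $n\geq2$. The starting point is an identity
at finite $N$. Take free fields $\Psi_i$ with the Kontsevich covariance of a
matrix $X$, take an independent GUE matrix $M$, and form
\[
E=gX-\sum_{i=1}^n\Psi_i^2+\sqrt g\,M\;.
\]
Conditionally on $E$, the $\Psi_i$ follow the \emph{interacting} measure with
external matrix $E$ and coupling $\lambda=2g$. By unitary invariance only the
eigenvalues of $E$ matter, and at large $N$ they may be replaced by
deterministic ones. This step needs no convexity, so it allows the large
negative mass counterterm of the four-dimensional theory. All planar
correlation functions are then expressed through
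\[
R(s)=gs+\int\mu(d\xi)\Big(\frac1{s-\xi}-\frac n{s+\xi}\Big)\;,
\]
where $\mu$ is the spectral measure of $X$ (Theorem~\ref{thm:planar}). We
determine a measure $\mu$ for which $E$ has exactly the spectral density of
four-dimensional Moyal space, and we remove the cutoff from all correlation
functions. The main result, Theorem~\ref{thm:main}, gives integral formulae
for the limiting two- and four-point functions and their behaviour at high
energy.

The theorem concerns the planar limit, that is, infinite noncommutativity. It
requires a small renormalised coupling, and it uses a cutoff adapted to the
solution. We do not construct the measure at finite noncommutativity.

Asymptotically free planar theories were first constructed by 't~Hooft
\cite{tH} and Rivasseau \cite{Riv}. They summed planar graphs of the
commutative $\phi^4_4$-model with the unstable sign of the coupling, whereas
our limit comes from probability measures. Reading a Gibbs measure with random
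parameters as a conditional law goes back to Nishimori \cite{Nis}, and quartic
matrix integrals arise in this way in matrix denoising \cite{MKMZ}. Talagrand's
inequality was applied to a large-$N$ limit, that of the $O(N)$ vector model,
by Delgadino and Smith \cite{DS}. The combination of poles in $R$ is familiar
from the $O(n)$ loop model \cite{Kos}. Our recursion for mixed traces has the
form found by Eynard and Orantin \cite{EO} for the two-matrix model.

\section{Matrix integrals}

Let $H_K$ be the space of self-adjoint $K\times K$-matrices. We keep the large
parameter $N$ separate from the size $K$, assume that $K/N$ is bounded, and
write $\tr=\frac1N\Tr$. For $E\in H_K$, not necessarily positive, and for
$\lambda>0$, we consider the weight
\[
\exp\Big(-N\Tr\Big(E\sum_{i=1}^n\Phi_i^2
+\frac\lambda4\Big(\sum_{i=1}^n\Phi_i^2\Big)^2\Big)\Big)
\]
on $H_K^n$. For $n=1$ this is the model of \cite{SW}. We put $g=\lambda/2$ and
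$\Psi_i=\sqrt g\,\Phi_i$, and from now on $Y=\sum_i\Psi_i^2$. The probability
measure becomes
\begin{equation}\label{measure}
d\mathbb P_E(\Psi)=\frac1{\mathcal Z(E)}
\exp\Big(-\frac Ng\Tr\big(EY+\tfrac12Y^2\big)\Big)\,d\Psi\;.
\end{equation}
Its correlation functions are
\begin{equation}\label{SN}
S_N(f_1,\dots,f_m)=\big\langle\tr\big(f_1(E)\Psi_{i_1}\cdots
f_m(E)\Psi_{i_m}\big)\big\rangle_E\;,
\end{equation}
where the $f_j$ are continuous functions. The flavours $i_j$ are fixed and
omitted from the notation. For odd $m$ the correlation functions vanish.

Let $X=\mathrm{diag}(\xi_1,\dots,\xi_K)$ be positive. Let
$\Psi^0_1,\dots,\Psi^0_n,M,M'$ be independent Gau\ss{}ian matrices in $H_K$,
where $\Psi_i^0$ has density proportional to $\exp(-N\Tr X\Psi^2)$ and $M,M'$
have density proportional to $\exp(-\frac N2\Tr M^2)$. Put
$Y^0=\sum_i(\Psi_i^0)^2$ and
\begin{equation}\label{E0}
E^0=gX-Y^0+\sqrt g\,M\;,\qquad \Xi=X+\frac{M+\I M'}{\sqrt g}\;.
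\end{equation}

\begin{lemma}\label{lem:gauss}
The conditional law of $\Psi^0$ given $E^0=E$ is $\mathbb P_E$.
\end{lemma}
\noindent\emph{Proof.} The joint density of $(\Psi^0,E^0)$ is proportional to
$e^{-N\mathcal S}$ with
\[
\mathcal S=\Tr XY+\frac1{2g}\Tr(E-gX+Y)^2
=\frac1g\Tr\big(EY+\tfrac12Y^2\big)+\frac1{2g}\Tr(E-gX)^2\;.
\]
The last term does not depend on $\Psi$. \hfill$\square$

\medskip

Thus the free field, written in an eigenbasis of $E^0$, is an exact sample of
the quartic model whose spectrum is that of $E^0$. To pass to a prescribed
spectrum we need an a priori bound.

\begin{lemma}\label{lem:moments}
If the operator norm $\|E\|$ is bounded uniformly in $N$, then so is
$\langle\tr Y^p\rangle_E$ for every $p$.
\end{lemma}
\noindent\emph{Proof.} Write $\{A,B\}=AB+BA$ and integrate by parts along the
vector field $V_i=\{Y^m,\Psi_i\}$:
\[
\frac Ng\sum_i\big\langle\Tr\big(V_i\{E+Y,\Psi_i\}\big)\big\rangle_E
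=\langle\operatorname{div}V\rangle_E\;.
\]
We have
$\sum_i\Tr(V_i\{Y,\Psi_i\})=2\Tr Y^{m+2}+2\sum_i\Tr(Y^m\Psi_iY\Psi_i)
\geq2\Tr Y^{m+2}$.
By H\"older's inequality and $\Psi_i^2\leq Y$, the terms containing $E$ are
bounded by $4n\|E\|\Tr Y^{m+1}$. The divergence is a finite sum of products of
two traces, of total degree $2m$ in $\Psi$, so it is bounded by $CK\Tr Y^m$.
Hence $\langle\tr Y^{m+2}\rangle_E\leq C\langle\tr Y^{m+1}+\tr Y^m\rangle_E$,
and Young's inequality gives the claim. \hfill$\square$

\medskip

Let $\mu\neq0$ be a finite positive measure with compact support in
$(0,\infty)$. Choose the $\xi_a$ in the convex hull of $\supp\mu$ so that
$\frac1N\sum_a\delta_{\xi_a}\to\mu$. By Wick's formula, $\tr$ of every
polynomial in $X,\Psi^0_i,M,M'$ converges in $L^2$ to a constant, which is a
sum over non-crossing pairings (see \cite{Shl}). These constants define a
positive trace $\tau$ with $\tau(1)=\mu(\mathbb R)$. They grow at most
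exponentially with the degree, so the generators are bounded operators in the
GNS representation. In this limit we drop the superscript $0$.

The law of $M+\I M'$ is invariant under multiplication by a phase. Therefore
\begin{equation}\label{lawXi}
\tau(\Xi^k)=\int\xi^k\,\mu(d\xi)\;.
\end{equation}
For a word $q$ in the letters $E,\Xi,\Psi_1,\dots,\Psi_n$ and a letter $a$,
let $\partial_aq=\sum_{q=q'aq''}q'\otimes q''$. The equations of motion take
the following form.

\begin{lemma}\label{lem:eom}
For every polynomial $q$ in $E,\Xi,\Psi_1,\dots,\Psi_n$ one has
\begin{align}
\tau\big(q\,(g\Xi-E-Y)\big)&=-(\tau\otimes\tau)(\partial_\Xi q)\;,\label{eom1}\\
\tau\big(q\,\{\Xi,\Psi_i\}\big)&=(\tau\otimes\tau)(\partial_{\Psi_i}q)\;.
\label{eom2}
\end{align}
\end{lemma}
\noindent\emph{Proof.} Work at finite $N$ and condition on $E^0=E$. By
Lemma~\ref{lem:gauss} the pair $(\Psi,M')$ has density proportional to
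$e^{-N\mathcal S'}$, where
\[
\mathcal S'=\Tr\Big(\frac{EY}g+\frac{Y^2}{2g}+\frac{M'^2}2\Big)\;,\qquad
\text{and}\qquad \Xi=\frac{E+Y}g+\frac{\I M'}{\sqrt g}\;.
\]
Integration by parts in $M'$ gives \eqref{eom1} in the limit. For
\eqref{eom2}, vary an entry of $\Psi_i$ and at the same time vary $M'$ by
$\delta M'=\I g^{-1/2}\delta Y$. This complex vector field has no divergence,
because $\delta Y$ does not depend on $M'$. It annihilates $E$ and $\Xi$, and
$\delta\mathcal S'=\Tr(\Xi\,\delta Y)=\Tr(\{\Xi,\Psi_i\}\delta\Psi_i)$.
\hfill$\square$

\section{The planar correlation functions}

For $n\geq1$, $g>0$ and $\mu$ as above, put
\begin{equation}\label{R}
R(s)=gs+\int\mu(d\xi)\Big(\frac1{s-\xi}-\frac n{s+\xi}\Big)\;.
\end{equation}
The quotient
\[
\frac{R(s)-R(0)}s=g+\int\frac{\mu(d\xi)}\xi
\Big(\frac n{\xi+s}-\frac1{\xi-s}\Big)
\]
has negative imaginary part for $\Im s>0$. For real $z\leq R(0)$ this gives
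\begin{equation}\label{arg}
\arg s-\pi<\arg(R(s)-z)<\arg s\qquad(\Im s>0)\;.
\end{equation}
So the principal logarithm of $R(s)-z$ is holomorphic off the real axis. For
$z<R(0)$ we define
\begin{equation}\label{P}
\vartheta_z(\xi)=\frac1\pi\arg\big(R(\xi-\I0)-z\big)\;,\qquad
P_z(s)=\exp\Big(\int_0^\infty\frac{\vartheta_z(\xi)\,d\xi}{\xi-s}\Big)\;.
\end{equation}
By \eqref{arg} we have $0\leq\vartheta_z\leq1$, and $\vartheta_z$ has compact
support in $(0,\infty)$. Starting from $H(z,s)=P_z(s)$, define recursively
\begin{equation}\label{H}
H(z_1,s_1;\dots;z_k,s_k)=\frac1{z_1-z_k}\sum_{j=1}^{k-1}
\frac{A_j(s_j)B_j(s_k)-A_j(s_k)B_j(s_j)}{s_j-s_k}\;,
\end{equation}
where $A_j(s)=H(z_1,s_1;\dots;z_j,s)$ and
$B_j(s)=H(z_{j+1},s_{j+1};\dots;z_k,s)$. All apparent singularities will turn
out to be removable.

Place the symbols $z_1,\Psi_{i_1},\dots,z_m,\Psi_{i_m}$ on a circle. Let
$\varpi$ be a non-crossing pairing of the $\Psi$'s in which only equal flavours
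are paired. Its chords cut the disc into faces. Give each chord $c$ a real
variable $y_c$, and write $\I y_c$ on one of its sides and $-\I y_c$ on the
other. Around a face one then reads a sequence
$(z_{j_1},s_1;\dots;z_{j_k},s_k)$. The weight of the face is $H$ of this
sequence if $k\geq2$. If $k=1$ we call the face a \emph{leaf} and give it the
weight $P_{z_{j_1}}(s_1)-1$. The amplitude $\mathcal A_\varpi$ is the integral
of the product of all weights against $\prod_c\frac{dy_c}{2\pi}$.

\begin{theorem}\label{thm:planar}
Let $n\geq1$, $g>0$, and let $\mu\neq0$ be a finite positive measure with
compact support in $(0,\infty)$.
\begin{enumerate}[\rm(i)]
\item There is a positive measure $\nu$ with compact support in $[R(0),\infty)$
such that
\[
\int\frac{\nu(dE)}{E-z}=\int_0^\infty\vartheta_z(\xi)\,d\xi
\qquad(z<R(0))\;.
\]
\item Let $E_N$ be any deterministic matrices of uniformly bounded norm with
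$\tr f(E_N)\to\int f\,d\nu$ for all continuous $f$. Then all correlation
functions \eqref{SN} of $\mathbb P_{E_N}$ converge. Their limits are
$S(f_1,\dots,f_m)=\tau(f_1(E)\Psi_{i_1}\cdots f_m(E)\Psi_{i_m})$.
\item For $f_j(E)=(E-z_j)^{-1}$ with $z_j<R(0)$ one has
$S=\sum_\varpi\mathcal A_\varpi$.
\end{enumerate}
\end{theorem}

As in \cite{SW}, the solution is parametrised by an auxiliary measure, from
which the spectrum is computed. Not every spectrum arises from a positive
$\mu$.

\begin{remark}
If $\mu$ has finitely many atoms $0<\xi_1<\dots<\xi_d$, then $R$ is rational
and
\[
P_z(s)=\prod_{k=1}^d\frac{\xi_k-s}{s_k(z)-s}
=1+\sum_{k=1}^d\frac{a_k(z)}{s_k(z)-s}\;,
\]
where the $s_k(z)$ are the positive roots of $R(s)=z$. The two-point function
is the Cauchy form $\sum_{k,l}a_k(z_1)a_l(z_2)/(s_k(z_1)+s_l(z_2))$. For $n=1$
one has $R(s)-R(-s)=\lambda s$. If $\mathsf R$ denotes the rational function of
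\cite{SW}, the same relation connects $\mathsf R(\pm t)$ with
$s=(\mathsf R(t)-\mathsf R(-t))/\lambda$, a coordinate also used in \cite{HLW}.
\end{remark}

Besides Lemma~\ref{lem:gauss}, the proof uses Talagrand's transport inequality.

\begin{proposition}[\cite{Tal}]\label{prop:Tal}
Let $\mathbb Q$ be a centred Gau\ss{}ian measure on a Euclidean space with
covariance at most $\sigma^2\,\mathrm{id}$, and let $\mathbb Q'$ be another
probability measure. There is a coupling $(v,v')$ of $\mathbb Q$ and
$\mathbb Q'$ with $\mathbb E|v-v'|^2\leq2\sigma^2\Ent(\mathbb Q'|\mathbb Q)$,
where $\Ent$ is the relative entropy.
\end{proposition}

\section{Proof of Theorem~\ref{thm:planar}}

We define $\nu$ as the spectral measure of $E$ with respect to $\tau$.

\begin{proposition}\label{prop:transfer}
Statement \textup{(ii)} of Theorem~\textup{\ref{thm:planar}} holds.
\end{proposition}
\noindent\emph{Proof.} Choose $X$ of the same size as $E_N$, and write
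$\|A\|_p=(\mathbb E\tr|A|^p)^{1/p}$. Let $D$ and $D_*$ be the diagonal matrices
of ordered eigenvalues of $E^0$ and $E_N$. Write $E^0=UDU^*$ with $U$ unitary
and measurable. Both spectral measures converge to $\nu$ with all moments, so
$\|D-D_*\|_2\to0$.

Let $\mathbb Q$ be the law of $(\Psi^0,E^0)$. Let $\mathbb Q'$ be the law of
$(U\Psi U^*,E^0)$, where $\Psi$ has law $\mathbb P_{D_*}$ and is independent of
$E^0$. By Lemma~\ref{lem:gauss} and unitary covariance,
\begin{align*}
\Ent(\mathbb Q'|\mathbb Q)&=\mathbb E\Ent(\mathbb P_{D_*}|\mathbb P_D)
\leq\mathbb E\big[\Ent(\mathbb P_{D_*}|\mathbb P_D)
+\Ent(\mathbb P_D|\mathbb P_{D_*})\big]\\
&=\frac{N^2}g\,\mathbb E\tr\big((D-D_*)
(\langle Y\rangle_{D_*}-\langle Y\rangle_D)\big)\;.
\end{align*}
The norm $\|\langle Y\rangle_{D_*}\|_2$ is bounded by Lemma~\ref{lem:moments},
and $\|\langle Y\rangle_D\|_2\leq\|Y^0\|_2$ is bounded too. Hence the entropy
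is $o(N^2)$.

In the coordinates $\Psi$ and $M=(E-gX+Y)/\sqrt g$, the measure $\mathbb Q$ is
Gau\ss{}ian with covariance $O(1/N)$ for the scalar product $\Tr AB$.
Proposition~\ref{prop:Tal} therefore couples $(\Psi^0,E^0)$ to a pair
$(\Psi',E')$ of law $\mathbb Q'$ so that the differences of these coordinates
tend to zero in $\|\cdot\|_2$. All $p$-norms of $\Psi^0_i$ and $\Psi'_i$ are
bounded. By interpolation $\|\Psi_i'-\Psi_i^0\|_p\to0$ for all $p$, and then
$\|E'-E^0\|_2\to0$.

Let $E''=U(E')D_*U(E')^*$. Then $\|E''-E'\|_2=\|D_*-D\|_2\to0$, and
interpolation gives $\|E''-E^0\|_p\to0$ for all $p$. The pair $(\Psi',E'')$ is
unitarily conjugate to a sample of $\mathbb P_{D_*}$ together with $D_*$.
H\"older's inequality now proves the claim for polynomial $f_j$. Uniform
approximation, with Lemma~\ref{lem:moments}, extends it to continuous $f_j$.
\hfill$\square$

\medskip

It remains to compute $\tau$, and we first take $g$ large. Then $\Xi$ is close
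to $X$ in norm. So there is a closed disc $\mathcal D$ in the open right
half-plane whose centre $c$ and radius $\varrho$ satisfy
$\|\Xi-c\|<\varrho$. Put
\[
e(z)=(E-z)^{-1}\quad(|z|>\|E\|)\;,\qquad
r(s)=(\Xi-s)^{-1}\quad(|s-c|\geq\varrho)\;.
\]
These operators, and all functions of $\Xi$ holomorphic near $\mathcal D$, are
norm convergent power series in $E$ or in $\Xi-c$. Lemma~\ref{lem:eom} extends
to products of them.

We have $\Psi_i=\int_0^\infty e^{-t\Xi}\{\Xi,\Psi_i\}e^{-t\Xi}dt$. Applying
\eqref{eom2} to $e^{-t\Xi}qe^{-t\Xi}$ gives
\begin{equation}\label{wick}
\tau(q\Psi_i)=\sum_{q=q'\Psi_iq''}\int_0^\infty
\tau(e^{-t\Xi}q')\,\tau(q''e^{-t\Xi})\,dt\;.
\end{equation}
Iterate this identity, and apply Plancherel's theorem in each variable $t$,
using $r(\I y)=\int_0^\infty e^{\I yt}e^{-t\Xi}dt$. The result is the sum over
pairings in (iii), in which a face has the weight
$\tau(e(z_1)r(s_1)\cdots e(z_k)r(s_k))$.

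\begin{lemma}\label{lem:faces}
Let $g$ be large. For all sufficiently large $|z|$ and for $s$ outside
$\mathcal D$, the function $P_z(s):=1+\tau(e(z)r(s))$ satisfies
\begin{equation}\label{WH}
\log P_z(s)=-\frac1{2\pi\I}\oint_{\partial\mathcal D}
\log\Big(1-\frac{R(t)}z\Big)\frac{dt}{s-t}\;.
\end{equation}
The traces $\tau(e(z_1)r(s_1)\cdots e(z_k)r(s_k))$ with $k\geq2$ are obtained
from it by \eqref{H}.
\end{lemma}
\noindent\emph{Proof.} Write $R=F+W$ with $W(s)=\int\frac{\mu(d\xi)}{s-\xi}$.
Then $F$ is holomorphic in the right half-plane, and $\tau(r(s))=-W(s)$ by
\eqref{lawXi}. If $q$ does not contain any $\Psi_i$, then \eqref{wick} and
\eqref{lawXi} give $\tau(qY)=n\int\mu(d\xi)\,\tau(q(\Xi+\xi)^{-1})$. So
\eqref{eom1} becomes
\begin{equation}\label{eom3}
\tau(qE)-\tau(qF(\Xi))=(\tau\otimes\tau)(\partial_\Xi q)\;.
\end{equation}
Take $q=e(z)r(s)$ and use $\partial_\Xi r=-r\otimes r$. With
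$v(s)=\tau\big(e(z)\frac{F(\Xi)-F(s)}{\Xi-s}\big)$ one obtains
\[
\Big(1-\frac{R(s)}z\Big)P_z(s)=1-\frac{F(s)-v(s)}z\;.
\]
For large $|z|$, the function $P_z$ is holomorphic and close to $1$ outside
$\mathcal D$, and it tends to $1$ at infinity. The right hand side is
holomorphic and close to $1$ on $\mathcal D$. Taking logarithms and applying
Cauchy's formula gives \eqref{WH}.

Now abbreviate $e_j=e(z_j)$ and $r_j=r(s_j)$, and put
$w=e_1r_1\cdots r_{k-1}e_k$. Subtract \eqref{eom3} for $q=r_kw$ from
\eqref{eom3} for $q=wr_k$. The terms with $F(\Xi)$ cancel, and so do the terms
in which $\partial_\Xi$ acts on $r_k$. Put
\[
a_j(s)=\tau(e_1r_1\cdots e_jr(s))\;,\qquad
b_j(s)=\tau(e_{j+1}r_{j+1}\cdots e_kr(s))\;,
\]
and let $\delta_jf=(f(s_j)-f(s_k))/(s_j-s_k)$. Since $r_jr_k=\delta_jr$, what
remains is
\[
(z_1-z_k)\tau(wr_k)+\delta_1b_1-\delta_{k-1}a_{k-1}
=\sum_{j=1}^{k-1}\big(b_j(s_j)\,\delta_ja_j-a_j(s_j)\,\delta_jb_j\big)\;.
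\]
The two extra terms on the left are absorbed by adding $1$ to $a_1$ and to
$b_{k-1}$. This is \eqref{H}. \hfill$\square$

\medskip

\noindent\emph{Proof of Theorem~\textup{\ref{thm:planar}}.} For arbitrary
$g>0$ and large $|z|$, define $P_z$ by \eqref{WH}, with any contour around
$\supp\mu$ in the right half-plane. Its Taylor coefficients in $1/z$ are
polynomials in $g$. The moments $\tau(E^{k_1}\Psi_{i_1}\cdots
E^{k_m}\Psi_{i_m})$ are polynomials in $g$ as well, by \eqref{E0}. So the
following three facts, proved above for large $g$, hold for all $g>0$ when the
$|z_j|$ are large.
\begin{enumerate}[(a)]
\item The numerator of \eqref{H} vanishes at $z_1=z_k$.
\item The coefficient of $-1/s$ in $P_z(s)$ is $\tau(e(z))$.
\item $S=\sum_\varpi\mathcal A_\varpi$.
\end{enumerate}
The integrals in (c) converge, and may be expanded in the $1/z_j$, by
Lemma~\ref{lem:tree} in Appendix~\ref{appA}.

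Since $R'(0)>0$ and $R(+\infty)=+\infty$, we can choose the contour so that it
meets the real axis only at two points, at both of which $R>R(0)$. By
\eqref{arg}, the formula
\begin{equation}\label{WH2}
\log P_z(s)=-\frac1{2\pi\I}\oint\log(R(t)-z)\,\frac{dt}{s-t}
\end{equation}
then continues $P_z$ holomorphically to a neighbourhood of $(-\infty,R(0)]$.
The logarithm has bounded imaginary part, so for $z<R(0)$ we may collapse the
contour onto the real axis. This gives \eqref{P}. By (b), the Stieltjes
transform of $\nu$ continues along $(-\infty,R(0))$ and equals
$\int\vartheta_z$ there, which proves (i). Analytic continuation of (a) and (c)
proves (iii). \hfill$\square$

\section{The four-dimensional model}

On four-dimensional Moyal space the matrix indices are pairs
$(m_1,m_2)\in\mathbb N^2$, and $N$ is proportional to the square of the
noncommutativity parameter \cite{GW14}. In suitable units the eigenvalues are
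$1+(m_1+m_2)/\sqrt N$. Their limiting spectral measure is
\[
\nu_\infty(dE)=(E-1)\,dE\qquad\text{on }[1,\infty)\;.
\]
To regularise the model we replace $\nu_\infty$ by measures $\nu_\Lambda$ of
compact support. We allow the mass, the coupling and the normalisation of the
field to depend on $\Lambda$.

These data will be built from a density $\mu(\xi)$ on a half-line
$(\xi_0,\infty)$, with $\xi_0>0$. For $\Lambda>\xi_0$, let $\mu_\Lambda$ be the
restriction of $\mu(\xi)d\xi$ to $\xi\leq\Lambda$, and put
\begin{equation}\label{bare}
g_\Lambda=(n-1)\int_\Lambda^\infty\frac{\mu(\xi)}{\xi^2}\,d\xi\;,\qquad
\delta_\Lambda=(n+1)\int_{\xi_0}^\Lambda\frac{\mu(\xi)}\xi\,d\xi\;.
\end{equation}
Apply Theorem~\ref{thm:planar} to $(\mu_\Lambda,g_\Lambda)$ and write the
external matrix as $E-\delta_\Lambda$. This is the mass renormalisation. We
denote by $\nu_\Lambda$, $S_\Lambda$ and $P^\Lambda_z$ the objects of that
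theorem, expressed in the shifted variable $E$. They belong to the function
\begin{equation}\label{RL}
R_\Lambda(s)=g_\Lambda s+s\int_{\xi_0}^\Lambda\frac{\mu(\xi)}\xi
\Big(\frac n{\xi+s}-\frac1{\xi-s}\Big)d\xi\;.
\end{equation}
The renormalised field is $\Psi_i/\gamma_\Lambda$, where
$\gamma_\Lambda=P^\Lambda_{-1}(0)$.

\begin{theorem}\label{thm:main}
Let $n\geq2$. For every sufficiently large $L$ there are a positive density
$\mu$ on a half-line $(\xi_0,\infty)$ and a positive function $u$ on
$[1,\infty)$, with $u(E)\sim(n-1)E\log E$, such that $R_\Lambda'(0)=1/L$ for all
$\Lambda$ and the following statements hold.
\begin{enumerate}[\rm(i)]
\item As $\Lambda\to\infty$, the bare coupling satisfies
$\lambda_\Lambda=2g_\Lambda\sim2/((n-1)\log\Lambda)$, and $\nu_\Lambda$
converges vaguely to $\nu_\infty$. More precisely, uniformly in $z\leq-1$,
\[
\int\frac{\nu_\Lambda(dE)}{(E-z)^3}
=\int\frac{\nu_\infty(dE)}{(E-z)^3}+O(\Lambda^{-1}\log^4\Lambda)\;.
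\]
\item For every $m$, all flavours and all compactly supported continuous $f_j$,
the limit
\[
S_\infty(f_1,\dots,f_m)=\lim_{\Lambda\to\infty}
\gamma_\Lambda^{-m}S_\Lambda(f_1,\dots,f_m)
\]
exists.
\item Put $\omega_\pm(E)=u(E)\pm\I\pi(E-1)$. For $s\in\I\mathbb R$ and $E>1$
define, with principal branches,
\begin{align}
\theta_s(E)&=\frac1{2\pi\I}\log\frac{\omega_+(E)-s}{\omega_-(E)-s}\;,\nonumber\\
p_E(s)&=\frac{\displaystyle\exp\Big(\mathrm{p.v.}\!\int_1^\infty
\Big(\frac{\theta_s(E')}{E'-E}-\frac{\theta_0(E')}{E'+1}\Big)dE'\Big)}
{\sqrt{\omega_+(E)-s}\,\sqrt{\omega_-(E)-s}}\;.\label{p}
\end{align}
On $(1,\infty)^2$, the two-point function $S_\infty$ of a fixed flavour has the
density
\begin{equation}\label{G2}
G(E_1,E_2)=\int_{\mathbb R}\frac{dy}{2\pi}\;p_{E_1}(\I y)\,p_{E_2}(-\I y)
\end{equation}
with respect to $\nu_\infty^{\otimes2}$. On the part $E_1\neq E_3$ of
$(1,\infty)^4$, the four-point function with flavours $(1,1,2,2)$ has the
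density
\begin{align}
G_4(E_1,\dots,E_4)&=\int_{\mathbb R^2}\frac{dy\,dy'}{(2\pi)^2}\;
p_{E_2}(-\I y)\,p_{E_4}(-\I y')\nonumber\\*
&\qquad\times\frac{p_{E_1}(\I y)p_{E_3}(\I y')-p_{E_1}(\I y')p_{E_3}(\I y)}
{(E_1-E_3)(\I y-\I y')}\label{G4}
\end{align}
with respect to $\nu_\infty^{\otimes4}$.
\item Let $E_j=tx_j$ with fixed $x_j>0$ and $x_1\neq x_3$. There is a constant
$Z>0$, independent of the $x_j$, such that as $t\to\infty$
\begin{gather}
G(E_1,E_2)\sim\frac{Z}{(E_1+E_2)\,(\log t)^{\frac{n+1}{n-1}}}\;,\label{asy2}\\
\lambda_{\mathrm{eff}}:=-\frac{2(E_1+E_2)(E_3+E_4)\,G_4(E_1,\dots,E_4)}
{G(E_2,E_3)\,G(E_4,E_1)}\sim\frac2{(n-1)\log t}\;.\label{asy4}
\end{gather}
\end{enumerate}
\end{theorem}

The disconnected part of the four-point function is supported on $E_1=E_3$, so
$G_4$ is the connected function. By \eqref{asy4} it is not zero, and the limit
is an interacting theory. The quantity $\lambda_{\mathrm{eff}}$ does not depend
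on the normalisation of the field, and in first order of perturbation theory it
equals $\lambda$.

The number $1/L$ plays the r\^ole of the renormalised value of $g$. It is
related to the bare value by
\[
\frac1L=g_\Lambda+(n-1)\int\frac{\mu_\Lambda(d\xi)}{\xi^2}\;.
\]
To lowest order one has $\xi=E/g$, and this relation becomes the one-loop flow
of \cite[Thm.~3.1]{BR}.

\section{The auxiliary measure}

We first solve the inverse problem of finding $\mu$ from $\nu_\infty$. The idea
is to prescribe the inverse function $\omega$ of $R$, whose jump across the
spectrum is $2\pi\I$ times the spectral density. We write
\[
|z|_*=1+|z|\;,\qquad \ell(z)=L+(n-1)\log|z|_*\;,
\]
and we use the domains
\[
\Omega_a=\{x+\I y:\;x>-a(1+|y|)\}\;,\qquad\Omega=\Omega_{1/2}\;,\qquad
V=\Omega\cap(-\Omega)\;.
\]
The function $\ell_+(z)=L+(n-1)\log(1+z)$ is holomorphic on $\Omega$ and equals
$\ell(z)+O(1)$. In this section all constants depend only on $n$, and $L$ is
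large. We will repeatedly use $\ell(z)/\ell(z')\leq1+C\log_+(|z|_*/|z'|_*)$.

\begin{proposition}\label{prop:mu}
For large $L$ there are a positive density $\mu$ on $(\xi_0,\infty)$ and a
holomorphic function $\omega$ on $\Omega\setminus[1,\infty)$ with the following
properties.
\begin{enumerate}[\rm(a)]
\item $\xi_0\geq L/2$, and $\mu(\xi)\sim\xi/((n-1)\log\xi)^2$ as
$\xi\to\infty$.
\item $\omega(0)=0$, $\omega'(0)=L$ and
$\omega(E\pm\I0)=u(E)\pm\I\pi(E-1)$ for $E\geq1$. Here
$u(E)=E(\ell(E)+O(\log\ell(E)))$, and $u'(E)=O(\ell(E))$ for $E\geq2$.
\item $R(\omega(z))=z$, where
\begin{equation}\label{Rinf}
R(s)=W(s)+nW(-s)\;,\qquad
W(s)=\int_{\xi_0}^\infty\mu(\xi)\Big(\frac1{s-\xi}+\frac1\xi\Big)d\xi\;.
\end{equation}
\end{enumerate}
\end{proposition}

Let $\mathcal K$ be the set of holomorphic functions $\kappa$ on $\Omega$ which
are real on the real axis and satisfy
\[
|\kappa(z)|\leq|z|_*^{-1}\ell(z)^{-1/2}\;.
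\]
It is convex, and compact for locally uniform convergence. To
$\kappa\in\mathcal K$ we associate the function $\omega$ on
$\Omega\setminus[1,\infty)$ with $\omega(0)=0$ and
\begin{equation}\label{omega}
\omega'(z)=L-\log(1-z)+n\log(1+z)+\int_0^z\kappa\;.
\end{equation}
Its boundary values have the form $u(E)\pm\I\pi(E-1)$. Integrating $\kappa$
along rays and circular arcs gives
\begin{equation}\label{est1}
\begin{gathered}
\Re\omega'\geq\ell/2\;,\qquad\Im\omega'=O(1)\;,\qquad
\omega(z)=z\ell(z)\big(1+O(\ell(z)^{-1/2})\big)\;,\\
\omega'(z)=\ell(z)+O(\ell(z)^{1/2})\qquad(z\in V)\;.
\end{gathered}
\end{equation}
In the same way, for $z\in V$ and all $z'$,
\begin{equation}\label{est2}
|\omega'(z')-\omega'(z)|\leq C\Big(1+\Big|\log\frac{|z'|_*}{|z|_*}\Big|
+\log_+\frac1{|1-z'|}\Big)\;.
\end{equation}

The upper half of $\Omega$ is convex and $\Re\omega'>0$, so $\omega$ is
injective there. Each point of the upper half is reached from the real axis by
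a segment of direction $\I-\frac12$, along which $\Im\omega$ increases. Hence
$\omega$ preserves the sign of the imaginary part, and it is injective on the
whole slit domain together with the two banks of the cut. On each horizontal
section of $V$, the function $\Re\omega$ increases from a value below $-cL$ to a
value above $cL$. The lines $\Re s=0$ and $\Re s=2$ are therefore images of
curves in $V$.

Continue $\omega$ from above through $(1,\infty)$ to a function $\omega^+$ on
$|\arg(z-1)|<\pi/4$. It obeys the same bounds on $\Re\omega'$ and
$\Im\omega'$. For $x>1$, the function $b\mapsto\Im\omega^+(x-\I b)$ starts at
$\pi(x-1)$ and has derivative $-\Re\omega^{+\prime}$. It thus has a unique zero
$b(x)$, and $0<b(x)\leq2\pi(x-1)/\ell(x)$. The real function
$\xi(x)=\omega^+(x-\I b(x))$ has derivative
$|\omega^{+\prime}|^2/\Re\omega^{+\prime}>0$. We define
\[
\xi_0=\omega(1)\;,\qquad\mu(\xi(x))=b(x)/\pi\;.
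\]
On the segment from $x$ to $x-\I b(x)$ the derivative $\omega^{+\prime}$ varies
by $O(1/\ell)$. Consequently
\begin{equation}\label{mudx}
\mu(\xi)\,d\xi=(x-1)\big(1+O(\ell(x)^{-1})\big)dx\;,\qquad
\xi(x)=u(x)+O(x)\;.
\end{equation}
Together with \eqref{est1} this gives property (a), for every
$\kappa\in\mathcal K$. Define $W$ and $R$ by \eqref{Rinf}. The failure of (c) is
measured by
\[
\psi(z)=R'(\omega(z))-\frac1{\omega'(z)}\;,
\]
which is holomorphic on $\Omega\setminus[1,\infty)$.

\begin{lemma}\label{lem:defect}
On $V$ one has $\psi'=(\kappa+\eta)/\omega'^2$ with
$|\eta(z)|\leq C|z|_*^{-1}\ell(z)^{-1}$.
\end{lemma}
\noindent\emph{Proof.} By \eqref{omega} the identity holds with
\[
\eta=\omega'^3R''(\omega)+\frac1{1-z}+\frac n{1+z}\;.
\]
Fix $z\in V$ and put $a=\omega'(z)$. By \eqref{est1}, both
$|\xi(x)\mp\omega(z)|$ and $|a(x\mp z)|$ are at least $c\,\ell(z)(x+|z|)$.
Integration of \eqref{est2} gives
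\[
|\xi(x)\mp\omega(z)-a(x\mp z)|\leq C(x+|z|)\big(1+\log_+(x/|z|_*)\big)\;.
\]
Insert these bounds and \eqref{mudx} into
$W''(s)=-2\int\mu(\xi)(\xi-s)^{-3}d\xi$. The result is
\[
a^3W''(\pm\omega(z))=-2\int_1^\infty\frac{(x-1)\,dx}{(x\mp z)^3}
+O\Big(\frac1{|z|_*\ell(z)}\Big)
=-\frac1{1\mp z}+O\Big(\frac1{|z|_*\ell(z)}\Big)\;.
\]
Since $R''(s)=W''(s)+nW''(-s)$, the claim follows. \hfill$\square$

\medskip

In particular the number
\[
A:=\sup_{z\in V}|z|_*\,\ell(z)^{5/2}\,|\psi'(z)|
\]
is bounded by a constant. The next lemma shows that $\psi'$ is holomorphic
across the cut up to a relative error $1/\ell$.

\begin{lemma}\label{lem:jump}
Let $J(E)=\psi(E+\I0)-\psi(E-\I0)$ and
$\Pi(z)=\frac1{2\pi\I}\int_1^\infty\frac{J(E)\,dE}{(E-z)^2}$. Then
\[
|\Pi(z)|\leq CA\,|z|_*^{-1}\ell(z)^{-7/2}\qquad(z\in V)\;.
\]
The difference $\psi'-\Pi$ extends holomorphically to $\Omega$ and is bounded
for $\Re z\geq0$.
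\end{lemma}
\noindent\emph{Proof.} Let $\mathcal C=\partial\Omega_{1/4}$, and let
$\mathcal C_0$ consist of the two banks of the cut. Both contours are oriented
positively around $[1,\infty)$. For $\Re s<0$ we move the upper bank to the
curve $x-\I b(x)$, using $\omega^+$, and the lower bank to its conjugate. This
gives
\[
-\frac1{2\pi\I}\oint_{\mathcal C_0}\frac{dt}{(\omega(t)-s)^2}
=-\frac1\pi\int_1^\infty\frac{b'(x)\,dx}{(\xi(x)-s)^2}=W''(s)\;.
\]
The identity continues to the connected set $\omega(\Omega\setminus[1,\infty))$,
which meets neither $\omega(\mathcal C_0)$ nor $[\xi_0,\infty)$. Now define
\[
\Delta(s)=nW''(-s)-\frac1{2\pi\I}\oint_{\mathcal C}\frac{dt}{(\omega(t)-s)^2}\;.
\]
On $\mathcal C$ we have $\Re\omega(t)\leq-c|t|_*$, so $\Delta$ is holomorphic
and bounded on $\Re s\geq0$. Let $s=\omega(z)$ lie in this half-plane. Between
$\mathcal C_0$ and $\mathcal C$ the integrand has exactly one pole, at $t=z$,
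with residue $-\omega''/\omega'^3$. Therefore
\begin{equation}\label{Delta}
\psi'(z)=\omega'(z)\,\Delta(\omega(z))\;.
\end{equation}

The imaginary axis is the image of a curve in $V$. On this curve $|z|_*\ell(z)$
is comparable to $L+|s|$, and $\ell(z)$ is comparable to $\ell(s)$. So
\eqref{Delta} gives
\begin{equation}\label{Deltabound}
|\Delta(s)|\leq CA\,(L+|s|)^{-1}\ell(s)^{-5/2}
\end{equation}
for $\Re s=0$. The Phragm\'en--Lindel\"of principle, applied to
$(L+s)\ell_+(s)^{5/2}\Delta(s)$, extends this bound to $\Re s\geq0$.

By \eqref{Delta}, $J(E)$ is the integral of $\Delta$ over the segment from
$\omega(E-\I0)$ to $\omega(E+\I0)$. This segment has length $2\pi(E-1)$, and on
it $|s|\geq cE\ell(E)$. Hence $|J(E)|\leq CA\,\ell(E)^{-7/2}$, and the bound on
$\Pi$ follows by integration.

Finally, $\psi$ is bounded on the slit domain. On $V$ this follows from the
finiteness of $A$, and elsewhere from \eqref{Delta} and \eqref{Deltabound}.
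Cauchy's formula then gives
\begin{equation}\label{right}
\psi'(z)-\Pi(z)=\frac1{2\pi\I}\oint_{\mathcal C}\frac{\psi(t)\,dt}{(t-z)^2}
\qquad(z\in\Omega_{1/4})\;,
\end{equation}
which proves the last assertion. \hfill$\square$

\medskip

\noindent\emph{Proof of Proposition~\textup{\ref{prop:mu}}.} Define
\[
\mathcal T\kappa=\kappa-\ell_+^2\,(\psi'-\Pi)\;.
\]
This function is holomorphic on $\Omega$ and real on the real axis. On $V$, the
two lemmas and \eqref{est1} give
\begin{equation}\label{Tk}
\mathcal T\kappa=\kappa\Big(1-\frac{\ell_+^2}{\omega'^2}\Big)
-\frac{\ell_+^2}{\omega'^2}\,\eta+\ell_+^2\,\Pi
=O\big(|z|_*^{-1}\ell(z)^{-1}\big)\;.
\end{equation}
Since $\Omega=V\cup\{\Re z\geq0\}$, the Phragm\'en--Lindel\"of principle for
$(1+z)\ell_+\mathcal T\kappa$ extends this bound to $\Omega$. For large $L$ it
follows that $\mathcal T\mathcal K\subset\mathcal K$.

The map $\mathcal T$ is continuous. Indeed, if $\kappa$ converges locally
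uniformly, then $\omega$, $b$, $\xi$ and $\xi'$ converge pointwise with uniform
bounds. By dominated convergence $\psi$ converges on $V$. Then \eqref{right}
and Vitali's theorem show that $\mathcal T\kappa$ converges. By the
Schauder--Tychonoff theorem, $\mathcal T$ has a fixed point.

At a fixed point $\psi'=\Pi$. Lemma~\ref{lem:jump} then gives $A\leq CA/L$, so
$A=0$ and $\psi$ is constant. Both terms of $\psi$ tend to zero as
$z\to\I\infty$, hence $\psi=0$. With $R(0)=\omega(0)=0$ this proves (c). The
fixed point satisfies the bound \eqref{Tk}, so $\int_0^z\kappa=O(\log\ell(z))$.
This gives (b). \hfill$\square$

\section{Proof of Theorem~\ref{thm:main}}

Fix $L$ so large that Proposition~\ref{prop:mu} applies and $\xi_0\geq20$.
Constants may now depend on $L$, but not on $\Lambda$. Property (a) gives the
asymptotics of $g_\Lambda$. By \eqref{bare}, \eqref{RL} and \eqref{Rinf},
\begin{equation}\label{diff}
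R_\Lambda(s)-R(s)=s^2\int_\Lambda^\infty\frac{\mu(\xi)}{\xi^2}
\Big(\frac n{\xi+s}+\frac1{\xi-s}\Big)d\xi\;.
\end{equation}
In particular $R'_\Lambda(0)=R'(0)=1/L$.

Let $\mathcal L$ be the line $\Re t=2$, oriented downwards. On $\mathcal L$ we
have $|R_\Lambda(t)|\leq C|t|$ and
$|R_\Lambda(t)-R(t)|\leq C|t|\min(1,|t|/\Lambda)$. For $t=2+\I y$ and
$\xi\geq20$ one has $|\xi+t|^2\leq\frac32|\xi-t|^2$. Since $n\geq2$,
\[
\frac{\Im R_\Lambda(t)}y=g_\Lambda+\int_{\xi_0}^\Lambda\mu(\xi)
\Big(\frac n{|\xi+t|^2}-\frac1{|\xi-t|^2}\Big)d\xi
\geq\frac12\int_{\xi_0}^\infty\frac{\mu(\xi)\,d\xi}{|\xi+t|^2}
\geq\frac c{\ell(t)}\;.
\]
In the same way $R_\Lambda(s)\geq cs$ for $0\leq s\leq2$. Hence there is a
neighbourhood $\mathcal U$ of $(-\infty,-1]$ such that, for $t\in\mathcal L$ and
$z\in\mathcal U$, the number $R_\Lambda(t)-z$ avoids $(-\infty,0]$ and
\begin{equation}\label{lower}
|R_\Lambda(t)-z|\geq c\,|t|/\ell(t)\;.
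\end{equation}

\begin{lemma}\label{lem:Plimit}
Statement \textup{(i)} of Theorem~\textup{\ref{thm:main}} holds. On
$\mathcal U\times\{|\Re s|<1\}$ the functions $P^\Lambda_z(s)/\gamma_\Lambda$
converge locally uniformly to
\begin{equation}\label{Pinf}
P^\infty_z(s)=\exp\Big(\int_1^\infty
\Big(\frac{\theta_s(E)}{E-z}-\frac{\theta_0(E)}{E+1}\Big)dE\Big)\;.
\end{equation}
For $z$ in a compact subset of $\mathcal U$ and $|\Re s|<1$ one has
\begin{equation}\label{Pbounds}
|P_z^\Lambda(s)|\leq C\gamma_\Lambda\;,\qquad
|P^\Lambda_z(s)-P^\Lambda_{-1}(s)|\leq C\gamma_\Lambda|s|_*^{-3/4}\;.
\end{equation}
\end{lemma}
\noindent\emph{Proof.} Differentiate \eqref{WH2} and open the contour to
$\mathcal L$. This is allowed by \eqref{arg} and because
$R_\Lambda(t)\sim g_\Lambda t$ at infinity. We obtain
\begin{equation}\label{three}
\begin{aligned}
\partial_z\log P^\Lambda_z(s)&=\frac1{2\pi\I}\int_{\mathcal L}
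\frac{dt}{(R_\Lambda(t)-z)(s-t)}\;,\\
\partial_s\log P^\Lambda_z(s)&=\frac1{2\pi\I}\int_{\mathcal L}
\frac{\log(R_\Lambda(t)-z)}{(s-t)^2}\,dt\;,\\
2\int\frac{\nu_\Lambda(dE)}{(E-z)^3}&=-\frac1{2\pi\I}\int_{\mathcal L}
\frac{dt}{(R_\Lambda(t)-z)^2}\;.
\end{aligned}
\end{equation}
By \eqref{lower} and dominated convergence, all three integrals converge to the
same expressions with $R$ in place of $R_\Lambda$. For the third, the error is
at most
\[
C\int_{\mathcal L}\min(1,|t|/\Lambda)\,\ell(t)^3\,|t|^{-2}\,|dt|
=O(\Lambda^{-1}\log^4\Lambda)\;.
\]

The first integral is $O(|s|_*^{-3/4})$. Moreover $\vartheta_{-1}$ vanishes on
$[0,2]$ and takes values in $[0,1]$. So \eqref{P} gives
\[
\log\frac{|P^\Lambda_{-1}(s)|}{\gamma_\Lambda}
\leq\int_2^\infty\Big(\frac1{\xi-1}-\frac1\xi\Big)d\xi=\log2\;.
\]
These two facts imply \eqref{Pbounds}.

To evaluate the limits, take $z\leq-1$ and substitute $t=\omega(z')$, so that
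$R(t)=z'$. The preimage of $\mathcal L$ is a curve in $V$, and $\Re\omega>2$ to
its right. We can therefore collapse it onto the cut $[1,\infty)$. After an
integration by parts, the three integrals in \eqref{three} become
\[
\int_1^\infty\frac{\theta_s(E)\,dE}{(E-z)^2}\;,\qquad
\int_1^\infty\frac{\partial_s\theta_s(E)\,dE}{E-z}\;,\qquad
2\int_1^\infty\frac{(E-1)\,dE}{(E-z)^3}\;.
\]
The first two, with the normalisation at $(z,s)=(-1,0)$, give \eqref{Pinf}. The
third gives the estimate in (i). It implies vague convergence, because a
positive measure is determined by this transform. \hfill$\square$

\medskip

\noindent\emph{Proof of \textup{(ii)}.} First take test functions of the form
\[
f_z(E)=\frac1{E-z}-\frac1{E+1}\;,\qquad z<-1\;.
\]
In Theorem~\ref{thm:planar}(iii) a leaf then has the weight
$P^\Lambda_z-P^\Lambda_{-1}$. A face with $k$ arguments $z_j$ is homogeneous of
degree $k$ in $P^\Lambda$, so each amplitude is homogeneous of degree $m$. By
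Lemmas~\ref{lem:Plimit} and~\ref{lem:tree} and dominated convergence,
$\gamma_\Lambda^{-m}S_\Lambda$ converges. Its limit is given by the same
amplitudes, formed with $P^\infty$.

Now let $w=-f_{-2}$, which is positive on $[0,\infty)$. For even $m$, H\"older's
inequality for $\tau$ gives
\begin{equation}\label{holder}
|S_\Lambda(f_1,\dots,f_m)|\leq\tau\big((w(E)\Psi_1)^m\big)
\prod_{j=1}^m\sup_{E\geq0}\frac{|f_j(E)|}{w(E)}\;.
\end{equation}
We have just shown that the first factor is $O(\gamma_\Lambda^m)$. By the
Stone--Weierstra\ss{} theorem, the functions $f_z/w$ span a dense subspace of
$C([0,\infty])$. Hence the limit exists whenever all $f_j/w$ belong to
$C([0,\infty])$. \hfill$\square$

\medskip

\noindent\emph{Proof of \textup{(iii)}.} We may write
\begin{equation}\label{theta}
\theta_s(E)=\frac{E-1}2\int_{-1}^1\frac{dv}{u(E)+\I\pi v(E-1)-s}\;.
\end{equation}
For $|\Re s|<1$ this shows $|\theta_s(E)|\leq CE/(u(E)+|s|)$. It also shows
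$\partial_E\theta_s=O(|s|_*^{-1})$, locally uniformly in $E>1$. So \eqref{Pinf}
is holomorphic in $z\notin[1,\infty)$ and has continuous boundary values on
$(1,\infty)$. It satisfies \eqref{Pbounds}, with $\gamma_\Lambda$ replaced by
$1$, locally uniformly up to these boundary values. By the Plemelj formula and
\[
\sin\pi\theta_s(E)=\frac{\pi(E-1)}{\sqrt{\omega_+(E)-s}\,\sqrt{\omega_-(E)-s}}\;,
\]
its jump is
\[
P^\infty_{E+\I0}(s)-P^\infty_{E-\I0}(s)=2\pi\I\,(E-1)\,p_E(s)\;.
\]

In each of the two cases considered there is a single admissible pairing. For
$m=2$ it has two leaves. For the flavours $(1,1,2,2)$ it has leaves at $z_2$ and
$z_4$, and one more face, of weight
\[
H(z_1,s;z_3,s')=\frac{P^\infty_{z_1}(s)P^\infty_{z_3}(s')
-P^\infty_{z_1}(s')P^\infty_{z_3}(s)}{(z_1-z_3)(s-s')}\;.
\]
By \eqref{holder} and analytic continuation, the resulting formulae for
$S_\infty(f_{z_1},\dots,f_{z_m})$ hold for all non-real $z_j$. If $f$ is
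continuous with compact support in $(1,\infty)$, then
\[
\frac1{2\pi\I}\int f(x)\,(f_{x+\I\epsilon}-f_{x-\I\epsilon})\,dx
\longrightarrow f\qquad(\epsilon\downarrow0)
\]
in the norm $\sup|\cdot|/w$. We apply this in each argument, with disjoint
supports for $f_1$ and $f_3$ when $m=4$. The bounds above justify taking the
limit under the integrals. Each $P^\infty_{z_j}$ is thereby replaced by
$(E_j-1)p_{E_j}$, which gives \eqref{G2} and \eqref{G4}. \hfill$\square$

\medskip

\noindent\emph{Proof of \textup{(iv)}.} Put
\[
\gamma(t)=\exp\Big(-\int_1^t\frac{\theta_0(E)\,dE}{E+1}\Big)\;.
\]
By Proposition~\ref{prop:mu}(b),
\[
\theta_0(E)=\frac1\pi\arctan\frac{\pi(E-1)}{u(E)}
=\frac1{\ell(E)}+O\Big(\frac{\log\ell(E)}{\ell(E)^2}\Big)\;.
\]
The error term is integrable against $dE/(E+1)$. Hence
$\gamma(t)\sim c_0(\log t)^{-1/(n-1)}$ for some $c_0>0$.

Fix $x>0$ and let $s=\I yu(t)$. The numerator of $p_{tx}(s)$ in \eqref{p} equals
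$\gamma(t)e^{\mathcal I}$, where
\[
\mathcal I=\mathrm{p.v.}\!\int_1^\infty\Big(\frac{\theta_s(E)}{E-tx}
-1_{E>t}\,\frac{\theta_0(E)}{E+1}\Big)dE\;.
\]
Split the integral at $T=2t\max(1,x)$. By \eqref{theta} we have
$|\theta_s(E)|\leq C/\ell(E)$, and $|\partial_E\theta_s(E)|\leq C/(E\ell(E))$
for $E\geq2$. So the part $E\leq T$ is $O(1/\ell(t))$. For $E\geq T$,
\eqref{theta} gives
\[
|\theta_s(E)-\theta_0(E)|\leq\frac C{\ell(t)}\,\frac{|y|}{E/t+|y|}\;.
\]
Altogether $|\mathcal I|\leq C(1+\log|y|_*)/\ell(t)$. Since also
$\omega_\pm(tx)/u(t)\to x$, we conclude that
\begin{equation}\label{scaling}
\frac{u(t)}{\gamma(t)}\,p_{tx}(\I yu(t))\longrightarrow\frac1{x-\I y}
\qquad(t\to\infty)\;,
\end{equation}
with the majorant $C|y|_*^{-3/4}$ for large $t$. Inserted into \eqref{G2}, this
gives
\[
G(tx_1,tx_2)\sim\frac{\gamma(t)^2}{u(t)\,(x_1+x_2)}\;,
\]
which is \eqref{asy2}.

We read \eqref{G4} as the difference of two principal value integrals. Each of
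them pairs a product of two functions $p$ with the Hilbert transform of another
such product. By \eqref{scaling} the rescaled products converge in
$L^2(\mathbb R)$. The Hilbert transform is bounded on $L^2(\mathbb R)$, so we
may pass to the limit. With $\sigma=\I y$ and $\sigma'=\I y'$, the antisymmetric
factor becomes
\begin{align*}
&\frac1{(x_1-\sigma)(x_3-\sigma')}-\frac1{(x_1-\sigma')(x_3-\sigma)}\\*
&\qquad=-\frac{(x_1-x_3)(\sigma-\sigma')}
{(x_1-\sigma)(x_3-\sigma)(x_1-\sigma')(x_3-\sigma')}\;.
\end{align*}
The two integrations now decouple. They are given by the residues at
$\sigma=-x_2$ and $\sigma'=-x_4$, so that
\[
G_4(tx_1,\dots,tx_4)\sim-\frac{\gamma(t)^4}
{t\,u(t)^3\,(x_1+x_2)(x_2+x_3)(x_3+x_4)(x_4+x_1)}\;.
\]
Therefore $\lambda_{\mathrm{eff}}\sim2t/u(t)$, which is \eqref{asy4}.
\hfill$\square$

\section{Outlook}

We have obtained an interacting and asymptotically free planar theory in four
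dimensions as a limit of matrix measures with positive coupling. Its
correlation functions are determined by the single function $u$, which comes
from a fixed point argument. We have not shown that $u$ is unique, nor that
other cutoffs lead to the same limit. It would also be interesting to follow
the solution to small $L$, where the coupling is strong at low energies.

Lemma~\ref{lem:gauss} is exact at finite $N$ and so contains all genera. It
turns the construction of the model at finite noncommutativity, for the random
spectrum of $E^0$, into the spectral theory of a quadratic polynomial in
Gau\ss{}ian matrices. Passing from there to the oscillator spectrum will require
a local version of Proposition~\ref{prop:transfer}. The same lemma may help to
find the analogue for $n\geq2$ of the recursive structures of \cite{BHW,HLW}.

\appendix

\section{Convergence of the amplitudes}\label{appA}

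Recall that $|s|_*=1+|s|$.

\begin{lemma}\label{lem:tree}
Let $\mathcal U\subset\mathbb C$ be open and $\delta>0$. Let $P_z(s)$ be
holomorphic and bounded on $\mathcal U\times\{|\Re s|<\delta\}$, and assume that
the numerators in \eqref{H} vanish at $z_1=z_k$. Then all $H$ are holomorphic.
For $z_j$ in a compact subset of $\mathcal U$ and $s_j\in\I\mathbb R$ one has
\begin{equation}\label{treebound}
|H(z_1,s_1;\dots;z_k,s_k)|\leq C\sum_T\prod_{\{i,j\}\in T}|s_i-s_j|_*^{-1}\;,
\end{equation}
where $T$ runs over the trees with vertex set $\{1,\dots,k\}$. If in addition
the weights of the leaves are $O(|s|_*^{-3/4})$, then the integrand of
$\mathcal A_\varpi$ has an integrable majorant. The constant $C$ and the
majorant depend on $P$ only through the assumed bounds.
\end{lemma}
\noindent\emph{Proof.} We prove \eqref{treebound} by induction on $k$, shrinking
the domain slightly at each step. Each product in the $j$-th term of \eqref{H}
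is bounded by a sum over pairs of disjoint trees. These two trees cover
$\{1,\dots,k\}$, and one of them contains $j$ while the other contains $k$.
Division by $s_j-s_k$ supplies the edge which joins them. Near $s_j=s_k$ and
near $z_1=z_k$ the quotients are holomorphic. There we estimate them by the
maximum principle on discs of fixed radius, on which the right hand side of
\eqref{treebound} changes only by a bounded factor. The same Cauchy formulae
show that $H$ depends continuously on $P$ under locally uniform convergence.

The faces of $\varpi$ are the vertices of a tree whose edges are the chords.
Root this tree at a leaf. We claim that integrating out everything beyond a
chord $c$ gives $O(|y_c|_*^{-\alpha})$ for every $\alpha<3/4$. For a chord which
cuts off a leaf this is the assumption. For any other chord, use
\eqref{treebound} for the adjacent face and integrate its remaining variables,
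starting from the ends of $T$. Each step is covered by
\[
\int_{\mathbb R}\frac{dy}{|y|_*^{\alpha}\,|y\pm y'|_*}
\leq\frac C{|y'|_*^{\alpha'}}\qquad(0<\alpha'<\alpha<1)\;.
\]
This proves the claim by induction. The root contributes a further factor
$O(|y|_*^{-3/4})$, so the last integral converges. \hfill$\square$

\end{document}
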